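\documentclass[a4paper, leqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Loewner chains with arbitrarily placed slits]{Shape and size of some Loewner chains with infinitely many arbitrarily placed slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the chordal Loewner equation with driving functions $k_n\sqrt{1-t}$ and weights $b_n$. Theodosiadis and Zarvalis described its solutions for summable weights and uniformly separated points $k_n$. We describe them whenever the series in the equation converges. The hull is always the closure of the union of the slits, and it equals this union for all weights if and only if the set $\{k_n\}$ is closed. For decreasing summable weights with tails $r_n$, the hull has zero area for all positions of the points if and only if $\sum n^{-2}\log(1/r_n)=+\infty$. Otherwise, suitable positions generate Jordan domains. We also determine the largest Hausdorff dimension of the hull for given weights.
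\end{abstract}

\maketitle

\section{Introduction}

Suppose that domains $H_t$ are obtained by erasing growing slits from the upper half-plane $\HH$, and let $f(\cdot,t):\HH\to H_t$ be the conformal maps with the hydrodynamic normalization. The chordal Loewner equation encodes the $n$-th slit by a real \textit{driving function} $\lambda_n$ and a \textit{weight} $b_n$. For infinitely many slits, each isolated from the rest, the equation is derived in \cite{TT}. In the converse problem one prescribes the driving functions and the weights, and asks what the \textit{hulls} $K_t:=\HH\setminus H_t$ look like.

The basic model for slits that collide or spiral is $\lambda_n(t)=k_n\sqrt{1-t}$, with distinct real points $k_n$ and constant weights $b_n>0$. The equation then reads
\begin{equation}\label{PDE}
\frac{\partial f}{\partial t}(z,t)=-f'(z,t)\sum_{n=1}^{+\infty}\frac{2b_n}{z-k_n\sqrt{1-t}},\qquad f(z,0)=z,
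\end{equation}
in $\HH\times[0,1)$. It was solved for one slit in \cite{KNK} and \cite{LMR}, and for finitely many in \cite{Th}. The most general result known to us is due to Theodosiadis and Zarvalis \cite[Theorem 3]{TZ}, who assume that
\begin{equation}\label{old}
\sum_{n}b_n<+\infty\qquad\text{and}\qquad\inf_{n\ne l}|k_n-k_l|>0.
\end{equation}
They show that the hull consists of one slit for each $k_n$, and that the roots of
$$P(z):=z+\sum_{n=1}^{+\infty}\frac{4b_n}{z-k_n}$$
decide among four behaviours as $t\to1^-$. The slits spiral about a point of $\HH$, or they meet $\RR$ at a common point non-tangentially, tangentially or orthogonally. The proof expands the meromorphic function $1/P$ in partial fractions.

In this article we drop both conditions in \eqref{old}. Our standing assumption is only that \eqref{PDE} makes sense, namely
\begin{equation}\label{H}
\text{the series }\sum_{n=1}^{+\infty}\frac{b_n}{i-k_n}\text{ converges.}
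\end{equation}
Then $\sum b_n/(1+k_n^2)<+\infty$, and $P$ is holomorphic off the closure $S$ of $\{k_n\}$ in $\RR$. The points may be dense, and $P$ may have no roots in $\CC\setminus S$. The following notion replaces them.

\begin{define}
A point $\beta\in\HH\cup\RR$ is a \textit{principal root} of $P$ if
$$\alpha:=1-\sum_{n=1}^{+\infty}\frac{4b_n}{|\beta-k_n|^2}\ge0\qquad\text{and}\qquad P(\beta)=0.$$
The first condition makes the series for $P(\beta)$ converge, even if $\beta\in S$.
\end{define}

\begin{proposition}\label{root}
The function $P$ has exactly one principal root. A root in $\HH$ is principal, with $\alpha=0$. A root $x\in\RR\setminus S$ is principal if and only if $P'(x)\ge0$, and then $\alpha=P'(x)$.
\end{proposition}

Our first result describes the flow in full generality. Boundary values are angular limits.

\begin{thm}\label{main}
Under \eqref{H}, the problem \eqref{PDE} has a unique solution. The trajectories $\gamma_n(t):=f(k_n\sqrt{1-t},t)$, $0<t<1$, are pairwise disjoint simple analytic curves in $\HH$, which leave $k_n$ orthogonally and tend to the principal root $\beta$. For every $t\in(0,1)$,
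\begin{equation}\label{closure}
K_t=\HH\cap\overline{\textstyle\bigcup_n\gamma_n((0,t])}.
\end{equation}
Moreover, there is a univalent function $h$ in $\HH$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item If $\beta\in\HH$, then $\re P'(\beta)>0$ and
$$f(z,t)=h^{-1}\left((1-t)^{P'(\beta)/2}\,h\big((1-t)^{-1/2}z\big)\right).$$
The image of $h$ is $\CC$ minus the closure of the union of the spirals $\{e^{P'(\beta)s}h(k_n):s\ge0\}$, and $\gamma_n(t)-\beta\sim c_n(1-t)^{P'(\beta)/2}$ with $c_n\neq0$.
\item If $\beta\in\RR$ and $\alpha>0$, then
$$f(z,t)=h^{-1}\left((1-t)^{-\alpha/2}\,h\big((1-t)^{-1/2}z\big)\right).$$
The image of $h$ is $\HH$ minus the closure of the union of the segments $[0,h(k_n)]$. The curves $\gamma_n$ meet $\RR$ at the pairwise distinct angles $\pi-\arg h(k_n)\in(0,\pi)$.
\item If $\beta\in\RR$ and $\alpha=0$, then
$$f(z,t)=h^{-1}\left(\tfrac12\log(1-t)+h\big((1-t)^{-1/2}z\big)\right).$$
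The image of $h$ is a horizontal half-plane or $\CC$, minus the closure of the union of the half-lines $h(k_n)+[0,+\infty)$. The cluster set of $\arg(\gamma_n(t)-\beta)$ as $t\to1^-$ is a closed interval $\Theta$ independent of $n$. If $\beta\notin S$, then either $\beta$ is a double root, the half-plane occurs and $\Theta$ is $\{0\}$ or $\{\pi\}$, or $\beta$ is a triple root, $\CC$ occurs and $\Theta=\{\pi/2\}$. In general, every point and every closed subinterval of $[0,\pi]$ occurs as $\Theta$, even with summable weights.
\end{enumerate}
\end{thm}

Next, we determine exactly what the closure in \eqref{closure} adds.

\begin{define}\label{base}
A point $x\in\RR$ is a \textit{base point} if
\begin{enumerate}[(i)]
\item $\int_0^\epsilon|P(x+iy)|^{-1}\,dy<+\infty$ for some $\epsilon>0$, and
\item there is no interval $(x,x+\epsilon)\subset\RR\setminus S$ on which $P<0$, and no interval $(x-\epsilon,x)\subset\RR\setminus S$ on which $P>0$.
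\end{enumerate}
We denote the set of base points by $E$.
\end{define}

\begin{thm}\label{points}
\textup{(a)} Under \eqref{H} we have $\{k_n\}\subset E\subset S$, and $K_t$ is the disjoint union of the arcs $\{f(x\sqrt{1-\tau},\tau):0<\tau\le t\}$, $x\in E$. Hence the closures in Theorem \ref{main} can be omitted if and only if $E=\{k_n\}$.

\textup{(b)} If the set $\{k_n\}$ is closed, then $E=\{k_n\}$ and $\beta\notin S$ for all weights satisfying \eqref{H}. If it is not closed, then $E\ne\{k_n\}$ for some summable weights.

\textup{(c)} The set $S\setminus E$ is polar. So, if $S$ has positive logarithmic capacity, then $E\neq\{k_n\}$ for all weights. On the other hand, every non-empty perfect compact polar set $Y\subset\RR$ equals $S\setminus\{k_n\}$ for some points and summable weights with $E=\{k_n\}$.
\end{thm}

Thus the conclusion of \cite[Theorem 3]{TZ} holds for all summable weights precisely when $\{k_n\}$ is closed. Our last result answers the dual question, where the weights are given and the points are free. It shows that the slits can disappear into a solid hull, and gives the exact threshold for this.

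\begin{thm}\label{weights}
Let $b_1\ge b_2\ge\dots>0$ be summable, and set $r_n:=\sum_{j\ge n}b_j$.

\textup{(a)} If
\begin{equation}\label{crit}
\sum_{n=1}^{+\infty}\frac{1}{n^2}\log\frac1{r_n}=+\infty,
\end{equation}
then $K_t$ has zero area for every choice of $(k_n)$ and every $t\in(0,1)$.

\textup{(b)} If \eqref{crit} fails, there is a bounded sequence $(k_n)$ such that every $H_t$, $0<t<1$, is a Jordan domain on the sphere. In particular, $K_t$ has interior points.

\textup{(c)} For every $t\in(0,1)$,
$$\max_{(k_n)}\,\dim_{H}K_t=1+d,\qquad\text{where}\quad d:=\min\left\{1,\ \liminf_{n\to+\infty}\frac{\log n}{\log\log(1/r_n)}\right\}.$$
\end{thm}

For instance, weights decaying like $e^{-n/\log n}$ always give zero area, while weights decaying like $e^{-n/\log^2n}$ can give Jordan domains. For $b_n=e^{-n^q}$ with $q\ge1$, the largest dimension is $1+1/q$.

Several ingredients come from earlier work. As in \cite{Th}, a change of time links the flow to a holomorphic semigroup, whose Koenigs function is $h$; see \cite{BCD}. The principal root is the generalized zero of nonpositive type of $-P$ (see \cite{SWW}), and we locate it by the Denjoy--Wolff argument used for free convolutions in \cite{BB}. For general semigroups, the behaviour of the angles in cases (2) and (3) goes back to \cite{CD}, and arbitrary intervals of angles were realized in \cite{Kel}. Theorem \ref{points}(a) is an explicit form of the classification of boundary points by Bracci and Gumenyuk \cite{BG}. We include short proofs adapted to our setting. The duality between poles and zeros of a generator appears in \cite{BCD2}, with an example of a limiting slit whose tip is not a pole. The corresponding pair of measures is related to fixed points and contact arcs in \cite{DM}. For rank one perturbations, the decay of point masses is known to restrict the dimension of the perturbed spectral measures \cite{RJLS}, \cite{LP}, and a series like \eqref{crit} governs Sibilev's uniqueness theorem \cite{Sib}; we do not use these results. The main new statements are \eqref{closure}, Theorem \ref{points}(b),(c) and Theorem \ref{weights}.

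Section 2 contains the tools, including two inequalities for Pick functions. Section 3 deals with the function $P$. Theorems \ref{main} and \ref{points} are proved in Section 4, and Theorem \ref{weights} in Section 5. The letters $c,C$ denote positive constants that may change from line to line.

\section{Tools and preliminaries}

\subsection{Conformal mappings and flows}
A \textit{Pick function} is a holomorphic map of $\HH$ into $\HH$. We need the following classical results.

\begin{thm}[{\cite[Proposition 2.14, Corollary 2.17]{Pom}}]\label{landing}
Let $\Phi$ be univalent in $\HH$. If a curve in $\Phi(\HH)$ ends at a boundary point $w$, possibly $w=\infty$, then its preimage ends at a point of $\RR\cup\{\infty\}$, and $\Phi$ has angular limit $w$ at that point.
\end{thm}

\begin{thm}[Denjoy--Wolff, Berkson--Porta; see \cite{BCD}, \cite{BP}]\label{DW}
Let $R$ be a Pick function.

\textup{(a)} If $R$ has no fixed point in $\HH$, then either $\im R(z)\ge\im z$ in $\HH$, or there is $x\in\RR$ such that $(R(x+iy)-x)/(iy)$ has a limit in $(0,1]$ as $y\to0^+$.

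\textup{(b)} Every solution of $d\zeta/ds=R(\zeta)$ starting in $\HH$ exists in $\HH$ for all $s\ge0$.
\end{thm}

\subsection{Pick functions}
Each Pick function has a unique representation
$$Q(\zeta)=a\zeta+a'+\int_\RR\left(\frac1{x-\zeta}-\frac{x}{1+x^2}\right)d\nu(x),$$
where $a\ge0$, $a'\in\RR$ and $\nu\ge0$ is \textit{the measure of} $Q$. The following facts are standard (see \cite{Don}). We have $(x-\zeta)Q(\zeta)\to\nu(\{x\})$ as $\zeta\to x$ non-tangentially. The measure $\nu$ vanishes on an open interval if and only if $Q$ extends across it holomorphically with real values, and then $Q'>0$ there. If $-iyQ(iy)$ has a finite limit as $y\to+\infty$, then this limit is $\nu(\RR)$ and $Q(\zeta)=\int(x-\zeta)^{-1}d\nu(x)$. Locally uniform convergence of Pick functions implies vague convergence of their measures.

The zeros and poles of a meromorphic Pick function interlace. The next lemma is a quantitative substitute for arbitrary Pick functions. For a bounded interval $J$ with $\nu(J)>0$, let $x_J$ be the barycenter of $\nu|_J$ and put
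$$W_\nu(J):=\int_J(x-x_J)^2\,d\nu(x).$$
If $\nu(J)=0$, let $x_J$ be any point of $J$.

\begin{lemma}\label{interlace}
Let $\nu$ and $m$ be the measures of the Pick functions $Q$ and $R=-1/Q$. For every compact interval $J$ and every $y>0$,
\begin{gather}
m(J)\,\nu(J)\le|J|^2,\label{unc}\\
\left(\im R(x_J+iy)-\frac{|J|}{y}\,|R(x_J+iy)|\right)\sqrt{W_\nu(J)}\le y\sqrt{m(J)}.\label{var}
\end{gather}
\end{lemma}

\begin{proof}
At the point of height $|J|/2$ above the midpoint of $J$ we have $\im Q\ge\nu(J)/|J|$ and $\im R\ge m(J)/|J|$. Since $|QR|=1$, this gives \eqref{unc}.

For \eqref{var}, suppose first that $Q(\zeta)=\int(x-\zeta)^{-1}d\nu(x)$ with $\nu$ finitely supported. Write $W=W_\nu(J)$ and
$$g(\zeta):=\int_J\frac{x-x_J}{x-\zeta}\,d\nu(x)=-\int_J\frac{(x-x_J)^2}{(x-\zeta)(x_J-\zeta)}\,d\nu(x).$$
The second expression shows that $g\le0$ on $\RR\setminus J$, that $g(\zeta)=O(\zeta^{-2})$ at infinity, and that
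\begin{equation}\label{gest}
|g(x_J+iy)-Wy^{-2}|\le|J|\,Wy^{-3}.
\end{equation}
The rational function $R$ is $O(\zeta)$ at infinity and vanishes at the atoms of $\nu$. Therefore
$$g(\zeta)R(\zeta)=\int\frac{g(x)}{x-\zeta}\,dm(x).$$
The residue of $g^2R$ is $-g(x)^2m(\{x\})$ at an atom of $m$, and $(x-x_J)^2\nu(\{x\})$ at an atom of $\nu|_J$. The residues add up to zero, so $\int g^2dm=W$. Discarding the negative contribution of $\RR\setminus J$, we obtain
$$\im(gR)(x_J+iy)\le\frac1y\int_J|g|\,dm\le\frac1y\sqrt{W\,m(J)}.$$
Together with \eqref{gest}, this is \eqref{var}.

Every Pick function is a locally uniform limit of functions of this special form, the term $a\zeta+a'$ being produced by distant atoms. By vague convergence, \eqref{var} holds when the endpoints of $J$ are not atoms of $\nu+m$. Approximating $J$ from outside, we get the general case.
\end{proof}

\section{Properties of the auxiliary function}

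The general arguments of Sections 3 and 4 apply to finite sequences as well. We use this in Section 5.

\subsection{The principal root}
If $\sum b_n|z-k_n|^{-2}$ and $\sum b_n|w-k_n|^{-2}$ are finite, then
\begin{equation}\label{diff}
P(z)-P(w)=(z-w)\left(1-\sum_{n}\frac{4b_n}{(z-k_n)(w-k_n)}\right),
\end{equation}
with an absolutely convergent series on the right. In particular, taking $w=i$, the series for $P(z)$ converges at every such $z$.

\begin{proof}[Proof of Proposition \ref{root}]
The Pick function $z-P(z)$ satisfies
$$\frac{\im(z-P(z))}{\im z}=\sum_n\frac{4b_n}{|z-k_n|^2}.$$
So a root of $P$ in $\HH$ is principal, with $\alpha=0$. Suppose that there is none. The sum tends to $0$ as $z=iy\to\infty$, so the second alternative of Theorem \ref{DW}(a) holds at some $\beta\in\RR$. Monotone convergence gives $\sum4b_n(\beta-k_n)^{-2}\le1$, and \eqref{diff} gives $P(\beta)=\lim_{y\to0^+}P(\beta+iy)=0$.

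If $\beta\neq\beta'$ were principal roots, then \eqref{diff} with $z=\beta$ and $w=\overline{\beta'}$ would give
$$\sum_n4b_n\left|\frac1{\beta-k_n}-\frac1{\beta'-k_n}\right|^2\le1+1-2=0,$$
which is impossible. The last assertion follows by differentiating $P$.
\end{proof}

Put $p_n:=4b_n|k_n-\beta|^{-2}$, so that $\alpha+\sum p_n=1$. Taking $w=\beta$ in \eqref{diff}, we see that the factorization of \cite[Section 3]{TZ} persists:
\begin{equation}\label{factor}
P(z)=(z-\beta)(z-\bar\beta)F(z),\qquad F(z):=\frac{\alpha}{z-\beta}+\sum_n\frac{p_n}{z-k_n}.
\end{equation}
Note that $-F$ is a Pick function.

\subsection{A change of variable}
The following substitution lets us treat all cases together. Write $\beta=\beta_1+i\beta_2$ and set
$$Z(\zeta):=\beta_1-\beta_2\cot(\beta_2\zeta)\quad\text{if }\beta_2>0,\qquad Z(\zeta):=\beta-\frac1\zeta\quad\text{if }\beta_2=0.$$
In the first case $(Z-\beta)/(Z-\bar\beta)=e^{2i\beta_2\zeta}$, and $Z$ has period $\pi/\beta_2$. In both cases $Z$ is a universal covering of $\HH\setminus\{\beta\}$ by $\HH$, it maps $\RR$ onto $(\RR\cup\{\infty\})\setminus\{\beta\}$, and $Z'=(Z-\beta)(Z-\bar\beta)$. We call $\xi\in\RR$ a \textit{lift} of $Z(\xi)$.

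From now on, $m$ and $\nu$ are the measures of the Pick functions
$$R:=-F\circ Z\qquad\text{and}\qquad Q:=-\frac1R=\frac{Z'}{P\circ Z}.$$
Adding the measures of the individual terms in \eqref{factor}, we find that $m$ is purely atomic, with
\begin{equation}\label{mass}
m(\{\kappa\})=\frac{4b_n}{|k_n-\beta|^4}\quad\text{at each lift $\kappa$ of $k_n$,}
\end{equation}
and has no other atoms. Since $zF(z)\to1$ as $z\to\infty$ vertically, $\nu$ has a unit atom at each lift of $\infty$. The measure $\nu$ replaces the partial fractions of \cite{TZ}, but it need not be atomic.

Let $\Phi=U+iV$ be a primitive of $Q$. It is univalent, because $\im\Phi'>0$ and $\HH$ is convex. Writing $\zeta=\xi+i\eta$, we have
\begin{equation}\label{CR}
\frac{\partial V}{\partial\xi}=-\frac{\partial U}{\partial\eta}=\im Q>0.
\end{equation}
Harnack's inequality gives $\im Q(i\eta)\ge c/\eta$ for $\eta\geq1$, so
\begin{equation}\label{atinf}
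U(i\eta)\to-\infty\quad\text{as }\eta\to+\infty.
\end{equation}
For each bounded open interval $J_0$,
\begin{equation}\label{local}
\Phi(\zeta)=-\int_{J_0}\log(\zeta-x)\,d\nu(x)+\Phi_0(\zeta),
\end{equation}
where $\Phi_0$ extends holomorphically across $J_0$, with constant imaginary part there. Hence $U$ and $V$ extend to $\HH\cup\RR$ by vertical limits. The extension of $U$ is lower semicontinuous, with values in $(-\infty,+\infty]$, and it is infinite at the atoms of $\nu$. The extension of $V$ is locally bounded, it is continuous except at the atoms of $\nu$, and
\begin{equation}\label{V}
\pi\nu((\xi,\xi'))\le V(\xi')-V(\xi)\le\pi\nu([\xi,\xi']),\qquad\xi<\xi'.
\end{equation}

\begin{lemma}\label{baselemma}
\textup{(a)} If $\xi$ is a lift of $x\in\RR$, then condition \textup{(i)} of Definition \ref{base} holds if and only if $U(\xi)<+\infty$.

\textup{(b)} Let $M(y):=\sum_{|k_n-x|\le y}b_n$. If $M(y)/y\to+\infty$ as $y\to0^+$, then $x\in E$.

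\textup{(c)} We have $\{k_n\}\subset E\subset S\setminus\{\beta\}$.
\end{lemma}

\begin{proof}
(a) The integral in (i) equals $\int|Q|\,|d\zeta|$ over a short smooth arc orthogonal to $\RR$ at $\xi$. If it is finite, then $U$ is bounded on the arc, and $U(\xi)<+\infty$ by lower semicontinuity. Conversely, for real $x'$ the integral of $|\zeta-x'|^{-1}$ over the arc is at most $C+C\log^+(1/|\xi-x'|)$. It remains to differentiate \eqref{local} and apply Fubini's theorem.

(b) We have $-\im P(x+iy)\ge2M(y)/y-y$, which gives (i). If $(x,x+\epsilon)$ misses $S$, then $P(x+y)\ge2M(y)/y-O(1)>0$ for small $y>0$. The left side is symmetric, so (ii) holds.

(c) The first inclusion follows from (b). A point $x\notin S$ violates (i) if $P(x)=0$, and (ii) otherwise. A real $\beta$ violates (i), since $|P(\beta+iy)|\le y$ by \eqref{factor}.
\end{proof}

\section{The Loewner flow}

Put $s:=-\frac12\log(1-t)$. In terms of $u(w,s):=f(e^{-s}w,t)$, the problem \eqref{PDE} becomes
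\begin{equation}\label{transport}
\frac{\partial u}{\partial s}=-P(w)\,u',\qquad u(w,0)=w.
\end{equation}
The map $Z$ carries the solutions of $d\zeta/ds=R(\zeta)$ to the non-constant solutions of $dz/ds=-P(z)$. By Theorem \ref{DW}(b), the latter equation generates a semigroup $(\varphi_s)_{s\ge0}$ of self-maps of $\HH$, and $u=\varphi_s$ solves \eqref{transport}. It is the only solution, because for any solution $u$ the function $\tau\mapsto u(\varphi_{s-\tau}(w),\tau)$ is constant. Since $\Phi'R=-1$, we conclude that
\begin{equation}\label{flow}
f(z,t)=\varphi_s(e^sz),\qquad\varphi_s(Z(\zeta))=Z\big(\Phi^{-1}(\Phi(\zeta)-s)\big).
\end{equation}

The domain $\Omega:=\Phi(\HH)$ is thus invariant under translations to the left. So
$$\Omega=\{u+iv:v\in I,\ u<\Psi(v)\}$$
for an open interval $I$ and a function $\Psi:I\to(-\infty,+\infty]$. Let $A:=\{v\in I:\Psi(v)<+\infty\}$. By \eqref{flow},
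\begin{equation}\label{hull}
K_t=Z\circ\Phi^{-1}\big(\{u+iv:v\in A,\ \Psi(v)-s\le u<\Psi(v)\}\big).
\end{equation}
Each level set $\Gamma_v:=\{\zeta\in\HH:V(\zeta)=v\}$, $v\in I$, is one orbit of $d\zeta/ds=R(\zeta)$. In the forward direction it tends to $\infty$, because $U$ is bounded below on bounded sets. In the backward direction, by Theorem \ref{landing}, it tends to an \textit{initial point} in $\RR\cup\{\infty\}$. There $\Phi$ has angular limit $\Psi(v)+iv$ if $v\in A$, and $\infty$ otherwise.

\subsection{Slits and hulls}

\begin{proposition}\label{initial}
The function $V$ maps the set of lifts of base points bijectively onto $A$. Each such lift $\xi$ is the initial point of $\Gamma_{V(\xi)}$, and $\Psi(V(\xi))=U(\xi)$.
\end{proposition}

\begin{proof}
Suppose that $U(\xi)<+\infty$ and put $v=V(\xi)$. If $\nu$ vanishes on $(\xi,\xi+\epsilon)$, then $Q$ is real and strictly increasing there, and
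\begin{equation}\label{side}
V(\xi'+i\eta)=v+\eta Q(\xi')+o(\eta),\qquad\xi<\xi'<\xi+\epsilon.
\end{equation}
The same holds on the left of $\xi$. Condition (ii) at $Z(\xi)$ says that $Q$ has no holomorphic extension which is negative on an interval $(\xi,\xi+\epsilon)$, or positive on an interval $(\xi-\epsilon,\xi)$.

Let $v\in A$. By \eqref{atinf}, the initial point $\xi$ of $\Gamma_v$ is finite, and $\Phi(\xi)=\Psi(v)+iv$. So $\xi$ is not an atom of $\nu$, the point $Z(\xi)$ is finite, and (i) holds there. If $Q<0$ on some $(\xi,\xi+\epsilon)$, then \eqref{side} and \eqref{CR} give $V<v$ at all points of $\HH$ near $\xi$, which is impossible. The left side is symmetric. Hence $Z(\xi)\in E$.

Conversely, let $\xi$ be a lift of a base point and $v=V(\xi)$. There are points $\xi'>\xi$, arbitrarily close to $\xi$, such that $V(\xi'+i\eta)>v$ for all small $\eta$. This follows from \eqref{V} if $\nu$ charges every interval $(\xi,\xi+\epsilon)$, and from (ii) and \eqref{side} otherwise. On the left of $\xi$ we get the opposite inequality. Hence $v\in I$ and $\Gamma_v$ accumulates at $\xi$. So $\xi$ is the initial point of $\Gamma_v$, and $\Psi(v)=U(\xi)<+\infty$.
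\end{proof}

If $\xi$ is a lift of $x\in E$, then \eqref{flow} gives
$$f(x\sqrt{1-t},t)=Z\big(\Phi^{-1}(\Phi(\xi)-s)\big),\qquad0<t<1.$$
This parameterizes the analytic curve $Z(\Gamma_{V(\xi)})$, which starts at $x$. Two lifts of such curves that meet lie on the same level set, and so have the same initial point. The curves are therefore simple and pairwise disjoint, and by \eqref{hull} their arcs up to time $t$ fill $K_t$. With Lemma \ref{baselemma}(c), this proves Theorem \ref{points}(a).

At an atom $\kappa$ of $m$ we have $\Phi(\zeta)-\Phi(\kappa)\sim(\zeta-\kappa)^2/(2m(\{\kappa\}))$ non-tangentially. So, near $\kappa$, the function $V-V(\kappa)$ has opposite signs on the rays $\arg(\zeta-\kappa)=\frac\pi2\pm\epsilon$. By \eqref{CR}, the curve $\Gamma_{V(\kappa)}$ starts between these rays. Hence $\gamma_n$ leaves $k_n$ orthogonally.

The next proposition is the step that depends on $m$ being purely atomic.

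\begin{proposition}\label{dense}
For every lift $\xi$ of a base point there are atoms $\kappa_j$ of $m$ such that $\kappa_j\to\xi$ and $\Phi(\kappa_j)\to\Phi(\xi)$.
\end{proposition}

\begin{proof}
Suppose not. At $\xi$, the function $V$ is continuous and $U$ is lower semicontinuous. So there are $\delta>0$ and an open interval $J_0\ni\xi$ such that $U(\kappa)\ge U(\xi)+2\delta$ for all atoms $\kappa\in J_0$ of $m$. Since $\nu(\{\xi\})=0$, we may assume that $\nu_0:=\nu|_{J_0}$ has mass at most $\delta/(2\pi)$.

On $\Gamma:=\Gamma_{V(\xi)}$ we have $U<U(\xi)$. By \eqref{local}, there is $\epsilon>0$ with the following property. If $\zeta\in\Gamma$ and an atom $\kappa$ of $m$ both lie within distance $\epsilon$ of $\xi$, and $\rho:=|\zeta-\kappa|$, then
$$\delta<\int\log\frac{|\zeta-x|}{|\kappa-x|}\,d\nu_0(x)\le\int\log\Big(1+\frac{\rho}{|\kappa-x|}\Big)d\nu_0(x)=\int_0^\infty\frac{\nu_0([\kappa-\tau\rho,\kappa+\tau\rho])}{\tau(1+\tau)}\,d\tau.$$
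As $\int_0^\infty\tau^{-1/2}(1+\tau)^{-1}d\tau=\pi$, some interval $J_\kappa=[\kappa-\tau\rho,\kappa+\tau\rho]$ with $\tau>0$ satisfies $\nu_0(J_\kappa)\ge\delta\sqrt\tau/\pi$. This forces $\tau\le\frac14$, so $|\zeta-x|\ge\frac34\rho$ on $J_\kappa$. By \eqref{unc},
$$\int_{J_\kappa}\frac{dm(x)}{|\zeta-x|^2}\le\frac{2}{\rho^2}\cdot\frac{4\tau^2\rho^2}{\nu_0(J_\kappa)}\le\frac{2\tau}{\nu_0(J_\kappa)}\le\frac{2\pi^2}{\delta^2}\,\nu_0(J_\kappa).$$

Fix $\zeta$. Any finite family of the intervals $J_\kappa$ has a subfamily with the same union which covers no point more than twice. Since $m$ is purely atomic, it follows that
$$\int_{|x-\xi|<\epsilon}\frac{dm(x)}{|\zeta-x|^2}\le\frac{4\pi^2}{\delta^2}\,\nu(J_0).$$
The integral over $|x-\xi|\ge\epsilon$ stays bounded as $\zeta\to\xi$. Thus $\im R(\zeta)\le C\im\zeta$ on $\Gamma$ near $\xi$, that is, $\frac{d}{ds}\log\im\zeta\le C$. But, followed backwards, $\Gamma$ reaches $\RR$ in finite time. This is a contradiction.
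\end{proof}

Since $K_t$ is closed in $\HH$, Proposition \ref{dense} proves \eqref{closure}. It also shows that
\begin{equation}\label{Omega}
\Omega=\{w:\im w\in I\}\setminus\overline{\textstyle\bigcup_\kappa\big(\Phi(\kappa)+[0,+\infty)\big)},
\end{equation}
where $\kappa$ runs over the atoms of $m$.

\begin{proof}[Proof of Theorem \ref{points}\textup{(b),(c)}]
(b) If $\{k_n\}$ is closed, then $E=\{k_n\}$ and $\beta\notin S$ by Lemma \ref{baselemma}(c). Otherwise, take $x\in S\setminus\{k_n\}$ and distinct indices $n_j$ with $|k_{n_j}-x|\le4^{-j}$. For any summable weights with $b_{n_j}=2^{-j}$ we have $M(y)\ge\sqrt y/2$ for small $y$. So $x\in E$, by Lemma \ref{baselemma}(b).

(c) The points of $S$ violating (ii) are endpoints of components of $\RR\setminus S$, so they are countably many. Those violating (i) lie in $\{\beta\}\cup Z(\{U=+\infty\})$. This set is polar by \eqref{local}, since a logarithmic potential is infinite only on a polar set.

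Now let $Y$ be as in the statement. By Evans' theorem (see \cite{Ran}), $Y$ carries a finite measure $\sigma$ whose logarithmic potential is $+\infty$ at every point of $Y$. Adding atoms, we may assume that $\sigma$ charges each finite endpoint of each component of $\RR\setminus Y$. The Pick function
$$G(z):=z+\int\frac{d\sigma(x)}{x-z}$$
then has exactly one zero in each component. Call these zeros $k_n$. As $Y$ is perfect and nowhere dense, $S=Y\cup\{k_n\}$. Also $1/G(z)=\int(z-x)^{-1}dp(x)$, where $p$ is a probability measure on $S$ with mean zero.

For $x\in Y$ we have $\int_0^1\im G(x+iy)\,dy=+\infty$. On the other hand, $p$-almost every $x$ satisfies $\liminf_{y\to0^+}p([x-y,x+y])/y>0$, and then $G(x+iy)$ stays bounded as $y\to0^+$. Hence $p(Y)=0$. The weights $4b_n:=(1+k_n^2)\,p(\{k_n\})$ are summable and give $P(z)=(z^2+1)/G(z)$. No point of $Y$ satisfies (i), so $E=\{k_n\}$.
\end{proof}

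It remains to treat the three cases of Theorem \ref{main}. In each of them, once $h$ and $I$ are identified, the formulas for $f$ and $h(\HH)$ follow from \eqref{flow} and \eqref{Omega}.

\subsection{Spirals}
Let $\beta\in\HH$. By \eqref{factor}, $P'(\beta)=2i\beta_2F(\beta)$ has positive real part. Integrating $1/P$ around $\beta$, we get
$$\Phi(\zeta+\pi/\beta_2)=\Phi(\zeta)+\frac{2\pi i}{P'(\beta)}.$$
So $I=\RR$, and $h\circ Z:=\exp(P'(\beta)\Phi)$ defines an injective function $h$ on $\HH\setminus\{\beta\}$. As $h'/h=P'(\beta)/P$, it extends to $\beta$ with a simple zero. Finally, $h(\gamma_n(t))=(1-t)^{P'(\beta)/2}h(k_n)$, which gives the asymptotic formula with $c_n=h(k_n)/h'(\beta)$.

\subsection{Non-tangential intersections}
Whenever $\beta$ is real, the curves $Z(\Gamma_v)$ tend to $\beta$, and $\arg(Z(\zeta)-\beta)=\pi-\arg\zeta$. Also, by \eqref{factor},
\begin{equation}\label{alpha}
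R(\zeta)/\zeta\to\alpha\quad\text{as $\zeta\to\infty$ non-tangentially.}
\end{equation}
Let $\alpha>0$. Then $Q(\zeta)=\int(x-\zeta)^{-1}d\nu(x)$ with $\nu(\RR)=1/\alpha$, and we may normalize $\Phi$ so that
$$V(\zeta)=\int\big(\pi-\arg(\zeta-x)\big)\,d\nu(x).$$
By dominated convergence, $\alpha V(\zeta)-(\pi-\arg\zeta)\to0$ as $\zeta\to\infty$ in $\HH$. Therefore $I=(0,\pi/\alpha)$, and $Z(\Gamma_v)$ arrives at $\beta$ at the angle $\alpha v$. Case (2) follows with $h\circ Z:=-e^{-\alpha\Phi}$. The angles are distinct by Proposition \ref{initial}.

\subsection{Intersections with common angles}
Let $\beta\in\RR$ and $\alpha=0$, and put $h\circ Z:=\Phi$. Fix $\epsilon\in(0,1)$. By Koebe's one-quarter theorem, the image under $\Phi$ of the disc of radius $\epsilon\im\zeta$ about $\zeta$ contains the disc of radius $\epsilon|Q(\zeta)|\im\zeta/4$ about $\Phi(\zeta)$. By \eqref{alpha}, this radius tends to $+\infty$ as $\zeta\to\infty$ non-tangentially. So $I$ is unbounded. Moreover, if $\zeta_j\to\infty$, $\arg\zeta_j\to\theta\in(0,\pi)$ and $V(\zeta_j)$ is bounded, then $\theta$ is a cluster value of $\arg\zeta$ along every $\Gamma_v$.

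The cluster sets along the various $\Gamma_v$ are thus closed intervals with the same intersection with $(0,\pi)$. They coincide, unless one is $\{0\}$ and another is $\{\pi\}$, say for the levels $v$ and $v'$. In that event, as $u\to-\infty$, the arcs $\Phi^{-1}([u+iv,u+iv'])$ cross the imaginary axis at points tending to $\infty$. Then $\pi/2$ is a cluster value, a contradiction. Hence $\Theta$ is independent of $n$.

If $\beta\notin S$, then $F$ is holomorphic at $\beta$, with $F'(\beta)<0$. If $F(\beta)\ne0$, the root is double, $\Phi(\zeta)\sim\zeta/F(\beta)$ at infinity, and $V=\eta/F(\beta)+O(1)$ in $\HH$. So $I$ is a half-line, and $\Theta$ is $\{0\}$ or $\{\pi\}$ according as $F(\beta)$ is positive or negative. If $F(\beta)=0$, the root is triple and $\Phi(\zeta)\sim\zeta^2/(2|F'(\beta)|)$. So $I=\RR$ and $\Theta=\{\pi/2\}$.

The following proposition completes the proof of Theorem \ref{main}.

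\begin{proposition}
Every closed interval $\Theta_0\subset[0,\pi]$, possibly a point, equals $\Theta$ for some bounded sequence $(k_n)$ and summable weights.
\end{proposition}

\begin{proof}
Let $(x_n)$ be a bounded sequence of distinct non-zero real numbers, and let $p_n>0$ have sum $1$. Put
\begin{equation}\label{recipe}
\beta:=\sum_np_nx_n,\qquad k_n:=\beta+x_n,\qquad4b_n:=p_nx_n^2.
\end{equation}
Then $\beta$ is the principal root, $\alpha=0$ and $R(-1/z)=\sum p_n/(x_n-z)$. Taking all $x_n$ in $[-2,-1]$, or all in $[1,2]$, we obtain $\{0\}$ and $\{\pi\}$.

Suppose now that $\Theta_0$ meets $(0,\pi)$. Choose a smooth $\vartheta:[0,+\infty)\to(0,\pi)$ with $r\vartheta'(r)\to0$ and with cluster set $\pi-\Theta_0$ at infinity. For $n\in\mathbb Z$ let $\kappa_n:=n-\vartheta(|n|)/\pi$. Put $\Sigma:=\bigcup_n(\kappa_n,n)$ and
$$R(\zeta):=c\exp\int_\Sigma\left(\frac1{x-\zeta}-\frac x{1+x^2}\right)dx.$$
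Then $\frac1\pi\arg R$ is the harmonic measure of $\Sigma$. So $R$ is a Pick function, meromorphic in $\CC$, with simple poles at the $\kappa_n$ and simple zeros at the integers. We choose $c>0$ so that $R'(0)=1$.

As $r\to+\infty$, the functions $\mathbf 1_{\Sigma/r}-\vartheta(r)/\pi$ tend to $0$ weak-$*$ in $L^\infty(\RR)$. Hence $\arg R(r\zeta)-\vartheta(r)\to0$ locally uniformly in $\HH$. Consequently, $\zeta R'(\zeta)/R(\zeta)\to0$ and $|R(\zeta)|=|\zeta|^{o(1)}$ as $\zeta\to\infty$ non-tangentially. The Pick function $R(-1/z)$ behaves like $-1/z$ at infinity, and by the last estimate its measure has no atom at $0$. So $R$ arises from \eqref{recipe} with $x_n=-1/\kappa_n$.

In each sector $\epsilon\le\arg\zeta\le\pi-\epsilon$ we have $(\zeta Q)'=(1+o(1))Q$, and the radial derivative of $|\zeta Q|$ is $(1+o(1))|Q|$. Integrating along rays gives $\Phi\sim\zeta Q=-\zeta/R$. Thus, in the sector,
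$$V(\zeta)=|\zeta Q(\zeta)|\,\big(\sin(\vartheta(\eta)-\arg\zeta)+o(1)\big),\qquad|\zeta Q(\zeta)|\to+\infty.$$
Fix $v$. At large heights $\eta$ we get $V<v$ where $\arg\zeta=\vartheta(\eta)+\epsilon$, and $V>v$ where $\arg\zeta=\vartheta(\eta)-\epsilon$, whenever these points lie in the sector. For small $\epsilon$, both points do so at arbitrarily large heights. Since $\eta$ increases along $\Gamma_v$, it follows that $\eta\to+\infty$ there. By \eqref{CR}, $|\arg\zeta-\vartheta(\eta)|\le2\epsilon$ eventually on $\Gamma_v$. Hence $\Theta=\Theta_0$.
\end{proof}

\section{The size of the hulls}

In this section the weights are non-increasing and summable. The map $Z\circ\Phi^{-1}$ in \eqref{hull} is locally bi-Lipschitz. The set to which it is applied lies in $\RR\times A$. For each $j\in\mathbb Z$, that set contains the product of an interval with $\{v:js/2<\Psi(v)\le(j+1)s/2\}$. Therefore
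\begin{equation}\label{product}
\dim_HK_t=1+\dim_HA,\qquad\text{and $K_t$ has zero area if $|A|=0$.}
\end{equation}

\subsection{Upper bounds}

\begin{proposition}\label{upper}
For every choice of $(k_n)$ we have $\dim_HA\le d$. If \eqref{crit} holds, then $|A|=0$.
\end{proposition}

\begin{proof}
We may cover $\RR$ by countably many compact intervals $J_0$, of length at most $1$, with two properties. First, $Z$ is injective on $J_0$. Second, $W_\nu(J)\le Cm(J)$ for all intervals $J\subset J_0$, with $C$ depending on $J_0$. The second property holds for short $J_0$ by \eqref{var} with $y=1$; non-compact $J$ are exhausted from inside. By Proposition \ref{initial}, it suffices to prove the assertions for $V(B)$ in place of $A$, where $M>0$ and
$$B:=\left\{\xi\in J_0:\int_{J_0}\log\frac1{|\xi-x|}\,d\nu(x)\le M\right\}.$$

Let $N$ be large and $L_N:=\log(1/r_N)$. The lifts of $k_1,\dots,k_{N-1}$ carry no $\nu$-mass. Removing them from $J_0$ leaves at most $N$ intervals $J$. Since $|Z-\beta|$ is bounded below on $J_0$, \eqref{mass} gives $\sum_Jm(J)\le Cr_N$. Put $J^*:=\{x\in J:|x-x_J|\le\frac12r_N^{1/4}\}$. By Chebyshev's inequality,
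\begin{equation}\label{cheb}
\sum_J\nu(J\setminus J^*)\le4r_N^{-1/2}\sum_JW_\nu(J)\le Cr_N^{1/2}.
\end{equation}

If $J^*$ meets $B$, then $\frac14L_N\,\nu(J^*)\le M$. So $B$ is covered by at most $4N$ intervals and points, each of $\nu$-measure at most $C/L_N$. By \eqref{V}, the set $V(B)$ is covered by $4N$ sets of diameter at most $C/L_N$. This gives $\dim_HV(B)\le\liminf\log N/\log L_N$, and the first assertion follows.

Suppose that $\nu(B)>0$. By \eqref{cheb}, $\sum_J\nu(B\cap J^*)\ge\nu(B)/2$ for all $N\ge N_0$. By the Cauchy--Schwarz inequality, the pairs in $B\times B$ at distance at most $e^{-L_N/4}$ have $\nu\times\nu$-measure at least $\nu(B)^2/(4N)$. Hence
\begin{align*}
M\nu(B)&\ge\iint_{B\times B}\log\frac1{|\xi-x|}\,d\nu(x)\,d\nu(\xi)\\
&\ge\frac{\nu(B)^2}{16}\sum_{N>N_0}\frac{L_N-L_{N-1}}{N}=\frac{\nu(B)^2}{16}\sum_{n>N_0}\frac{L_n-L_{N_0}}{n(n+1)}.
\end{align*}
Under \eqref{crit} this is impossible. So $\nu(B)=0$, and $|V(B)|=0$ by \eqref{V}.
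\end{proof}

By \eqref{product}, this proves Theorem \ref{weights}(a) and the upper bound in (c).

\subsection{Prescribing the levels of the slits}
For the examples, we prescribe the levels $V(\kappa_n)$ of the slits and find the points $k_n$ by a topological argument.

\begin{proposition}\label{levels}
Let $(w_n)$ be distinct points of $[0,1]$, with $w_1=1$ and $w_2=0$. There is a bounded sequence of distinct points $k_n$ such that $\beta\in\HH$ and the lifts $\kappa_n\in(0,\pi/\beta_2)$ of $k_n$ satisfy, for some $\Lambda>0$,
\begin{equation}\label{prescribed}
\kappa_2\le\kappa_n\le\kappa_1,\qquad\nu([\kappa_2,\kappa_n])=\Lambda w_n\qquad(n\ge1).
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta:=\frac12\sqrt{b_1}$. Consider configurations of points $k_n\in[-\delta,\delta]$ with weights $b_n$, $n\le N$, where $2\le N\le+\infty$, $k_2=-\delta$ and $k_1=\delta$. Points may coincide, and then their weights are added. We always have $\beta\in\HH$. Indeed, a real principal root would satisfy $|\beta-k_1|\ge4\delta$, and then all terms of $P(\beta)$ would have the same sign.

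Suppose that configurations converge pointwise, with $N$ fixed or tending to infinity. Then the functions $P$ converge locally uniformly in $\HH$, and the roots $\beta$ converge by Hurwitz's theorem. So the lifts $\kappa_n$ and the functions $Q$ converge, and the measures $\nu$ converge vaguely. The limit measure has no atoms at the $\kappa_n$, so the numbers $\nu([\kappa_n,\kappa_l])$ converge. By Proposition \ref{initial} and \eqref{V}, such a number is positive if $k_n<k_l$, and zero if $k_n=k_l$.

Fix a finite $N$, and order the indices so that $w_{n_1}<\dots<w_{n_N}$. The configurations with $k_{n_1}\le\dots\le k_{n_N}$ form a simplex, with barycentric coordinates $(k_{n_{j+1}}-k_{n_j})/(2\delta)$. The numbers
$$\frac{\nu([\kappa_{n_j},\kappa_{n_{j+1}}])}{\nu([\kappa_2,\kappa_1])},\qquad1\le j<N,$$
define a continuous self-map of this simplex which sends each face into itself. The linear homotopy to the identity preserves the boundary, so the map has degree one and is onto. In particular, it takes the value $(w_{n_{j+1}}-w_{n_j})_j$. This is \eqref{prescribed} for $n\le N$, with $\Lambda=\nu([\kappa_2,\kappa_1])$.

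Let $N\to+\infty$ along a subsequence for which every $k_n$ converges. The limit configuration satisfies \eqref{prescribed} with $\Lambda>0$. Its points are distinct because the $w_n$ are.
\end{proof}

For these configurations $m(\{\kappa_n\})\ge cb_n$, by \eqref{mass}. Also, $F$ has no real zeros outside $[k_2,k_1]$. So, on a period $[0,\pi/\beta_2)$, the measure $\nu$ consists of the unit atom at $0$ and of $\nu_0:=\nu|_{[\kappa_2,\kappa_1]}$.

We now choose the $w_n$. Let $\ell_0=1$ and $0<\ell_{j+1}\le\ell_j/2$. For a sequence $a=(a_i)_{i\ge0}$ of zeros and ones, put
$$\chi(a):=\sum_{i\ge0}a_i(\ell_i-\ell_{i+1}).$$
Fixing $a_0,\dots,a_{j-1}$ confines $\chi(a)$ to a closed interval of length $\ell_j$. We call these $2^j$ non-overlapping intervals the \textit{intervals of generation $j$}. Set $w_1:=1$. For $q=\sum a_i2^i\ge0$, set $w_{2q+2}:=\chi(a)$, in the manner of the van der Corput sequence. For odd $n\ge3$, let $l(n)<n$ be the exponent of $2$ in $n-1$. Choose successively $w_n\in[0,1]$, different from all terms already defined, with
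\begin{equation}\label{sat}
|w_n-w_{l(n)}|\le b_n^2.
\end{equation}
An interval $T$ of generation $j$ contains $w_{2q+2}$ for all $q$ in one residue class modulo $2^j$. Since the weights do not increase,
\begin{equation}\label{spread}
\sum_{w_n\in T}b_n\ge\sum_{i\ge1}b_{i2^{j+1}}\ge2^{-j-1}r_{2^{j+1}}=:\epsilon_j.
\end{equation}
In what follows, $(k_n)$ is given by Proposition \ref{levels} for this sequence $(w_n)$.

\subsection{Jordan domains}

\begin{proof}[Proof of Theorem \ref{weights}\textup{(b)}]
Take $\ell_j=2^{-j}$. We show that $h$ extends to a continuous injective map of $\HH\cup\RR\cup\{\infty\}$ into the sphere.

Let $J=[\xi,\xi']\subset[\kappa_2,\kappa_1]$ satisfy $\nu(J)>2^{1-j}\Lambda$. The open interval between $\nu([\kappa_2,\xi))/\Lambda$ and $\nu([\kappa_2,\xi'])/\Lambda$ contains an interval $T$ of generation $j$. By \eqref{prescribed}, $\kappa_n\in J$ whenever $w_n\in T$. So \eqref{unc} and \eqref{spread} give
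$$|J|^2\ge c\,2^{-j}\epsilon_j=:\delta_j^2.$$
In other words, intervals shorter than $\delta_j$ have $\nu_0$-measure at most $2^{1-j}\Lambda$. As \eqref{crit} fails, $\sum2^{-j}\log(1/\delta_j)<+\infty$, and therefore
$$\int_0^1\sup_{\xi\in\RR}\nu_0([\xi-r,\xi+r])\,\frac{dr}r<+\infty.$$
Thus $\nu_0$ has no atoms. Its logarithmic potential is the uniform limit of the potentials with truncated kernels, so it is continuous. By \eqref{local}, $\Phi$ is finite and continuous on $\HH\cup\RR$, except at the lifts of $\infty$. Near $0$ we have $\Phi(\zeta)=-\log\zeta+O(1)$. So $h$ extends continuously, and takes the value $\infty$ only at $\infty$.

Next, no $\kappa_l$ is isolated among the atoms of $m$. Indeed, $Q(\xi+iy)\to1/F(\beta)\in\HH$ as $y\to+\infty$, uniformly in $\xi$. Apply \eqref{var} with $Q$ and $R$ interchanged and with a large fixed $y$. We get $W_m(J)\le C\nu(J)$ for all compact intervals $J\subset[\kappa_2,\kappa_1]$. Take for $J$ the interval between $\kappa_n$ and $\kappa_l$, where $l(n)=l$. Both endpoints have $m$-mass at least $cb_n$, so \eqref{prescribed} and \eqref{sat} give
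$$b_n|\kappa_n-\kappa_l|^2\le C|w_n-w_l|\le Cb_n^2.$$
There are infinitely many $n$ with $l(n)=l$, which proves the claim.

Suppose that $\Phi$ takes the same finite value at real points $\xi<\xi'$. By \eqref{V}, $\nu$ vanishes on $(\xi,\xi')$, so $Q$ is holomorphic and real there. By Rolle's theorem applied to $U$, the function $Q$ has a zero in this interval. This zero is an isolated atom of $m$, a contradiction. Since boundary values of $\Phi$ lie outside $\Omega$, the extension of $\Phi$ is injective, and hence so is that of $h$.

By Theorem \ref{main}(1), each $f(\cdot,t)$ now extends continuously and injectively to $\HH\cup\RR\cup\{\infty\}$. So $H_t$ is a Jordan domain. By the Jordan curve theorem, the non-empty set $K_t$ lies in the closure of its interior.
\end{proof}

\subsection{Hulls of maximal dimension}

\begin{proof}[Proof of Theorem \ref{weights}\textup{(c)}]
By \eqref{product} and Proposition \ref{upper}, we may assume that $d>0$, and we need an example with $\dim_HA\ge d$. The definition of $d$ gives $\log^+(1/\epsilon_j)\le2^{j/d+o(j)}$. So there is a non-decreasing sequence $e_j=o(j)$, with $e_0=0$, such that the lengths $\ell_j:=2^{-j/d-e_j}$ satisfy $\ell_{i^2}\log^+(1/\epsilon_{(i+1)^2+2})\le2^{-i}$ for all $i\ge1$. Then $\ell_{j+1}\le\ell_j/2$, and
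\begin{equation}\label{sum}
\sum_{i\ge1}\ell_{i^2}\log^+\frac1{\ell_{(i+1)^2}\,\epsilon_{(i+1)^2+2}}<+\infty.
\end{equation}

Let $D$ be the set of points $\chi(a)$ with $a_{i^2}=0$ and $a_{i^2+1}=1$ for all $i\ge1$. It is covered by $2^{j-O(\sqrt j)}$ intervals of generation $j$, and it carries a probability measure giving them equal mass. By the mass distribution principle, $\dim_HD\ge d$.

For $w\in[0,1]$, let $X(w):=\min\{\xi\ge\kappa_2:\nu([\kappa_2,\xi])\ge\Lambda w\}$. Then $\nu_0$ is the image of $\Lambda\,dw$ under $X$. For $w<w'$, the interval $[X(w),X(w')]$ has $\nu$-measure at least $\Lambda(w'-w)$, and it contains every $\kappa_n$ with $w<w_n<w'$.

Fix $w\in D$ and $j=i^2$. Because of the two prescribed digits, each of $(w-\ell_j,w)$ and $(w,w+\ell_j)$ contains an interval of generation $j+2$. By \eqref{unc} and \eqref{spread},
$$|X(w')-X(w)|^2\ge c\,\ell_j\,\epsilon_{j+2}\qquad\text{whenever }|w'-w|\ge\ell_j.$$
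Splitting $[0,1]$ according to $\ell_{(i+1)^2}\le|w'-w|<\ell_{i^2}$ and using \eqref{sum}, we obtain
$$\int_0^1\log^+\frac1{|X(w')-X(w)|}\,dw'<+\infty.$$
So $U(X(w))<+\infty$. In particular, $X(w)$ is not an atom of $\nu$, and $v:=V(X(w))=V(\kappa_2)+\pi\Lambda w$. The point $\Phi(X(w))$ is a finite boundary point of $\Omega$ with imaginary part $v\in I=\RR$. Hence $v\in A$. Thus $A$ contains an affine copy of $D$, and $\dim_HA\ge d$.
\end{proof}

\end{document}
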